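\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Graph}{\operatorname{Graph}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Relational symplectic groupoids and words of Hamiltonian flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Synopsis}
A theorem of Contreras states that every Poisson manifold is integrated by a regular
relational symplectic groupoid. Its known proofs take place in the infinite dimensional
phase space of the Poisson sigma model. We give a short proof in finite dimensions.
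Paths are replaced by finite words of Hamiltonian flows, which carry an explicit closed
$2$-form. One computation determines the kernel of this form, and one argument then
shows that all the defining relations are immersed Lagrangian submanifolds. For a
Poisson manifold of dimension $n$, integrable or not, the resulting relational
symplectic groupoid has dimension $2n$.

\section{Introduction}

\subsection{Conventions and notations}
\begin{itemize}
\item Manifolds are smooth, Hausdorff and second countable. As usual, the arrow space of
a Lie groupoid may be non-Hausdorff, but its source fibers are Hausdorff.
\item $(M,\Pi)$ is a Poisson manifold of dimension $n$. We set
$\Pi^\sharp\alpha=\Pi(\alpha,\cdot)$ and $X_f=\Pi^\sharp df$, so that $X_f(g)=\{f,g\}$.
The flow $\varphi^f_\tau$ of $X_f$ preserves both $\Pi$ and $f$.
\item In a groupoid, $gg'$ is defined when $t(g)=s(g')$. The equation $g_1\cdots g_k=1$
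means that the product is defined and is a unit.
\item We write $F\colon A\nrightarrow B$ for a relation and $F^\dagger$ for its
transpose. Maps are identified with their graphs.
\end{itemize}

\subsection{Motivation}
Some Poisson manifolds are not the base of any symplectic groupoid. The natural
candidate is the reduced phase space of the Poisson sigma model, constructed by Cattaneo
and Felder \cite{CaF}, and its smoothness is obstructed by the monodromy groups of
Crainic and Fernandes \cite{CrF}. Relational symplectic groupoids \cite{Con,CC1} avoid
this problem by working before the quotient, with canonical relations in place of
structure maps. The main theorem of \cite{Con} says that in this sense every Poisson
manifold can be integrated.

The proof in \cite{Con} relies on the result of \cite{CaF} that cotangent paths form a
coisotropic Banach submanifold whose characteristic foliation has finite codimension.
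It then constructs a holonomy groupoid for this foliation, and treats the smoothness
and the Lagrangian property of three relations one at a time. Cattaneo and Contreras
\cite{CC2} later shortened the proof of the Lagrangian property by means of split
canonical relations, still on the path space. The introduction of \cite{CC1} regards
infinite dimensions as necessary for nonintegrable Poisson manifolds.

We use instead paths made of finitely many Hamiltonian trajectories. Once the
Hamiltonians are chosen, such paths form the manifold $M\times\mathbb R^k$, and their
concatenation is smooth and strictly associative. The analysis on the path space is
then replaced by the computation in Lemma \ref{key}.

Several ingredients come from earlier work. Composing flows and pulling their generators
back to the initial point is the method of Sussmann's orbit theorem \cite{Su}.
Groupoids presented as quotients of finite dimensional pieces appear in the
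bisubmersions of Androulidakis and Skandalis \cite{AS} and in the associative
completions of Fernandes and Michiels \cite{FM}; see also \cite{Vi,TrZ}. Our $2$-form is
a discrete analogue of the one in \cite{CaF}. The closest construction is that of Tseng
and Zhu \cite{TZ}, who present their symplectic stack by symplectic transversals to the
foliation of the path space. We take the idea of using transversals from them, and
Lemma \ref{transitions} adapts the usual holonomy pseudogroup of a foliation. No theorem
from these papers is used in the proof.

\subsection{Summary of the main results}
The terminology is recalled in Section \ref{defs}.

\begin{theorem}\label{main}
For every Poisson manifold $(M,\Pi)$ of dimension $n$ there is a regular relational
symplectic groupoid $(\mathcal G,L,I)$, with $\dim\mathcal G=2n$ and $C=\mathcal G$,
such that:
\begin{enumerate}
\item $L_1/L_2=M$, and $\Pi$ is the unique Poisson structure for which $s\colon C\to M$
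is forward Dirac.
\item If the Lie algebroid $T^*M$ is integrable, then $C/L_2$ is the source-simply
connected symplectic groupoid of $(M,\Pi)$. In this case $(\mathcal G,L,I)$ is
equivalent to $C/L_2$, and also to every source-connected symplectic groupoid
integrating $(M,\Pi)$.
\end{enumerate}
\end{theorem}

Conditions 1 and 2 contain the definition of integration given in \cite{Con}. The
existence theorem is thus recovered in full, with the additional conclusion that
$\mathcal G$ can be finite dimensional. Our model differs from the path space model, and
we make no assertion about the latter. An infinite dimensional solution, if one is
wanted, is given in Remark \ref{infinite}.

Part 1 uses only basic differential geometry, including the finite dimensional Frobenius
theorem. Part 2 also uses two textbook facts, stated in Section \ref{integrable}. We do
not assume the existence of symplectic realizations or of local symplectic groupoids.

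\subsection{Structure of the paper}
Section \ref{defs} lists the axioms. Section \ref{words} introduces words and the
groupoid they generate. Section \ref{construction} constructs $(\mathcal G,L,I)$ and
proves part 1 of the theorem, and Section \ref{integrable} proves part 2. Section
\ref{examples} contains two examples and the infinite dimensional variant.

\section{Relational symplectic groupoids}\label{defs}
The definitions in this section are those of \cite[Chapters 2 and 3]{Con}. An
\emph{immersed submanifold} is the image of an immersion, which need not be injective.
It is \emph{Lagrangian} if the differential of the immersion has Lagrangian image at
every point. Relations are composed and compared as sets. When a relation is called
Lagrangian, the symplectic form on its inputs is taken with the opposite sign.

Let $\mathcal G$ be a (weak) symplectic manifold, $L\subset\mathcal G^3$ an immersed
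Lagrangian submanifold, and $I$ an antisymplectomorphism of $\mathcal G$. View $L$ as a
relation $\mathcal G\times\mathcal G\nrightarrow\overline{\mathcal G}$, let $T$ exchange
the factors of $\mathcal G\times\mathcal G$, and put
\[
L_3=I\circ L,\qquad L_1=L_3\circ\Graph(I)\subset\mathcal G,\qquad
L_2=L_3\circ(L_1\times\Id).
\]

\begin{definition}
$(\mathcal G,L,I)$ is a \emph{relational symplectic groupoid} if $L_1$, $L_2$, $L_3$ and
$L_3\circ(L_3\times\Id)$ are immersed Lagrangian submanifolds and the following hold.
\begin{description}
\item[A.1] $L$ is invariant under cyclic permutations.
\item[A.2] $I^2=\Id$.
\item[A.3] $L_3=L\circ T\circ(I\times I)$.
\item[A.4] $L_3\circ(L_3\times\Id)=L_3\circ(\Id\times L_3)$.
\item[A.5] $L_3\circ(L_1\times L_1)=L_1$.
\item[A.6] $L_2=L_3\circ(\Id\times L_1)=L_2^\dagger$, \ $L_2\circ L_1=L_1$, \
$I\circ L_2=L_2\circ I$, and\\ $L_2\circ L_3=L_3\circ(L_2\times L_2)=L_3$.
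\end{description}
It is \emph{regular} if it also satisfies the following.
\begin{description}
\item[A.7] The image $C=L_2\circ\mathcal G$ is an immersed submanifold.
\item[A.8] The quotient $L_1/L_2$ is a finite dimensional manifold, denoted by $M$.
\item[A.9] The set $S$ of pairs $(c,m)\in C\times M$ such that $(l,c,g)\in L_3$ for some
$l\in m$ and $g\in\mathcal G$ is an immersed submanifold. Moreover, $(S\times S)\circ L_2$
is the diagonal of $M$, and $TS\colon T\mathcal G\nrightarrow TM$ is surjective.
\end{description}
\end{definition}

In the regular case $S$ is the graph of a map $s\colon C\to M$. This map is
\emph{forward Dirac} for $\Pi$ if, at every point $c$ of $C$,
\[
\{(ds(u),\beta): u\in T_cC,\ \omega(u,\cdot)|_{T_cC}=s^*\beta\}
=\{(\Pi^\sharp\beta,\beta):\beta\in T^*_{s(c)}M\}.
\]
When $C$ is symplectic, this says that $s$ is a Poisson map.

A \emph{symplectic groupoid integrating} $(M,\Pi)$ is a Lie groupoid
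$G\rightrightarrows M$ with a multiplicative symplectic form for which $s$ is Poisson.
It is regarded as a relational symplectic groupoid by taking
$L_G=\{(g_1,g_2,g_3):g_1g_2g_3=1\}$ and $I_G(g)=g^{-1}$.

\begin{definition}
A \emph{morphism} from $(\mathcal G,L,I)$ to $(\mathcal G',L',I')$ is an immersed
Lagrangian relation $F\colon\mathcal G\nrightarrow\mathcal G'$ with
$F\circ I=I'\circ F$ and $L'\circ(F\times F)=F\circ L$. It is an \emph{equivalence} if
$F^\dagger$ is a morphism too.
\end{definition}

\section{Words of Hamiltonian flows}\label{words}

\subsection{The two-form}
Fix a countable set $\mathcal A\subset C^\infty_c(M)$ whose differentials span $T^*_xM$
at every point $x$. Cut-off coordinate functions give such a set. A \emph{type} is a
finite sequence $w=(f_1,\dots,f_k)$ in $\mathcal A$. A \emph{word} of type $w$ is a point
\[
a=(x;\tau_1,\dots,\tau_k)\in P_w:=M\times\mathbb R^k ,
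\]
and the pairs $(f_j,\tau_j)$ are its \emph{letters}. The word starts at $x$ and follows
$X_{f_1}$ for time $\tau_1$, then $X_{f_2}$ for time $\tau_2$, and so on. Thus we put
\[
\Phi_j=\varphi^{f_j}_{\tau_j}\circ\dots\circ\varphi^{f_1}_{\tau_1},\qquad
x_0=x,\qquad x_j=\Phi_j(x),\qquad s(a)=x_0,\qquad t(a)=x_k .
\]
The value of the $j$-th Hamiltonian on the $j$-th trajectory is the function
$H_j=f_j(x_{j-1})=f_j(x_j)$ on $P_w$. We equip $P_w$ with the closed form
\begin{equation}\label{omega}
\omega=\sum_{j=1}^k dH_j\wedge d\tau_j .
\end{equation}

To compute $\omega$ at $a$, let $\alpha_j=d_x(f_j\circ\Phi_j)\in T_x^*M$, the times being
held fixed. Define
\[
\theta_a\colon T_aP_w=T_xM\oplus\mathbb R^k\to T_xM\oplus T_x^*M,\qquad
\theta_a(v,\sigma)=(v,\xi),\quad \xi=\sum_j\sigma_j\alpha_j .
\]
On $T_xM\oplus T_x^*M$ consider the skew form
\begin{equation}\label{Omega}
\Omega_x\big((v,\xi),(v',\xi')\big)=\xi'(v)-\xi(v')+\Pi(\xi,\xi').
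\end{equation}
It is nondegenerate: if $(v,\xi)$ is in its kernel, varying $v'$ gives $\xi=0$, and then
varying $\xi'$ gives $v=0$.

\begin{lemma}\label{key}
We have $\omega_a=\theta_a^*\Omega_x$. Moreover, $ds(v,\sigma)=v$ and
$dt(v,\sigma)=d\Phi_k(v+\Pi^\sharp\xi)$.
\end{lemma}

\begin{proof}
Since $\Phi_i$ is a Poisson diffeomorphism, $X_{f_i}(x_i)=d\Phi_i(\Pi^\sharp\alpha_i)$.
Hence $\partial x_j/\partial\tau_i=d\Phi_j(\Pi^\sharp\alpha_i)$ for $i\le j$, and so
\[
dx_j(v,\sigma)=d\Phi_j\Big(v+\sum_{i\le j}\sigma_i\Pi^\sharp\alpha_i\Big).
\]
This gives the formula for $dt$; the one for $ds$ is clear. Applying $df_j$, we get
\[
dH_j(v,\sigma)=\alpha_j(v)+\sum_{i<j}\sigma_i\Pi(\alpha_i,\alpha_j).
\]
Therefore
\[
\omega\big((v,\sigma),(v',\sigma')\big)=\xi'(v)-\xi(v')
+\sum_{i<j}(\sigma_i\sigma'_j-\sigma'_i\sigma_j)\,\Pi(\alpha_i,\alpha_j),
\]
and the last sum equals $\Pi(\xi,\xi')$.
\end{proof}

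Call $a$ \emph{full} if the $\alpha_j$ span $T^*_xM$. By the lemma, this holds exactly
when $\omega_a$ has rank $2n$, and then $\ker\omega_a=\ker\theta_a$. The full words form
an open subset $W$ of the countable disjoint union $\bigsqcup_wP_w$. On $W$ the closed
form $\omega$ has constant rank, so its kernel is tangent to a foliation of codimension
$2n$. By the lemma again, $s$ and $t$ are constant on the leaves.

Let $R\subset W$ be the submanifold of full words with all times equal to zero. On $R$,
the form $\omega$ vanishes and $s=t$ is a local diffeomorphism. By the choice of
$\mathcal A$, it maps $R$ onto $M$.

\subsection{The groupoid of words}
There are three operations on words. Their effect on $\omega$ is read directly from
\eqref{omega}.
\begin{itemize}
\item \emph{Concatenation.} If $t(a)=s(b)$, the word $ab$ starts at $s(a)$ and has the
letters of $a$ followed by those of $b$. This operation is associative. It is a
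diffeomorphism $m\colon P_w\times_MP_{w'}\to P_{ww'}$, and
\begin{equation}\label{mult}
m^*\omega=\mathrm{pr}_1^*\omega+\mathrm{pr}_2^*\omega .
\end{equation}
If $a$ is full, so is $ab$, because its covectors $\alpha_j$ include those of $a$.
\item \emph{Reversal.} The word $\bar a$ starts at $t(a)$ and has letters
$(f_k,-\tau_k),\dots,(f_1,-\tau_1)$. Reversal is a smooth involution that changes the
sign of $\omega$. Hence it preserves $W$ and its foliation.
\item \emph{Insertion.} An insertion $\iota\colon P_w\to P_{w'}$ adds finitely many
letters with time zero (possibly none) at prescribed positions. It preserves $s$, $t$,
$\omega$ and fullness. There are countably many insertions.
\end{itemize}

\begin{definition}
Let $\sim$ be the smallest equivalence relation on $W$ for which each leaf lies in one
class and $a\sim\iota(a)$ for every insertion $\iota$. Write $\Sigma=W/{\sim}$, and let
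$[a]$ be the class of $a$.
\end{definition}

\begin{proposition}\label{groupoid}
$\Sigma\rightrightarrows M$ is a groupoid, with $[a][b]=[ab]$ and $[a]^{-1}=[\bar a]$.
Its units are the classes of the elements of $R$.
\end{proposition}

\begin{proof}
The maps $s$ and $t$ are constant on classes. If $a$ moves in a leaf and $b$ is fixed,
then $ab$ moves in a leaf, by \eqref{mult}. An insertion in $a$ is also an insertion in
$ab$. The same holds for the second factor. So the product is well defined, and it is
associative.

For $e\in R$ we have $ea\sim a$ and $ae\sim a$ whenever these words are defined, by
insertion. Thus $[e]$ is a unit.

For inverses, take $e\in R$ over $s(a)$, so that $a\bar a\sim ea\bar a$. At the junction
of $a$ and $\bar a$ are the letters $(f_k,\tau_k)$ and $(f_k,-\tau_k)$. Multiply both
times by $r$, and let $r$ go from $1$ to $0$. All the words on this path are full,
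because they begin with $e$. Adjacent letters with the same Hamiltonian have the same
covector, since a Hamiltonian is invariant under its own flow. So the velocity of the
path is killed by $\theta$, and the path lies in a leaf. At $r=0$ we may delete the two
letters. After $k$ such steps we obtain $a\bar a\sim e$. Exchanging $a$ and $\bar a$
shows that $[\bar a][a]$ is a unit as well.
\end{proof}

\section{The main construction}\label{construction}
We first define $(\mathcal G,L,I)$ and check the axioms as identities between sets. Then
we prove that the relations are immersed Lagrangian submanifolds, and finally we check
regularity.

\subsection{The defining data}
Cover $W$ by countably many foliation charts $U_\lambda\cong B_\lambda\times D_\lambda$.
Here $B_\lambda$ and $D_\lambda$ are open balls, $\dim B_\lambda=2n$, and $\ker\omega$ is
tangent to the second factor. Along with each chart include its image under reversal,
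with a new index $\bar\lambda$, and set $\bar{\bar\lambda}=\lambda$.

Identify $B_\lambda$ with the slice $B_\lambda\times\{0\}\subset W$, and let
$q_\lambda\colon U_\lambda\to B_\lambda$ be the projection. The restriction of $\omega$
to $B_\lambda$ is symplectic. Since $\omega$ is closed and $D_\lambda$ is connected,
\begin{equation}\label{q}
q_\lambda^*\omega=\omega,\qquad q_\lambda(a)\sim a\qquad\text{on }U_\lambda .
\end{equation}
Define
\[
\mathcal G=\bigsqcup_\lambda B_\lambda,\qquad
L=\{(a,b,c)\in\mathcal G^3:[a][b][c]=1\},
\]
and let $I\colon B_\lambda\to B_{\bar\lambda}$ be reversal. Then $\mathcal G$ is a
symplectic manifold of dimension $2n$, and $I$ is an antisymplectomorphism with
$[Ia]=[a]^{-1}$. The map $p\colon\mathcal G\to\Sigma$, $p(a)=[a]$, is surjective by
\eqref{q}.

At a point $b\in\mathcal G$ with $s(b)=x$, Lemma \ref{key} shows that
\begin{equation}\label{iso}
\theta_b\colon(T_b\mathcal G,\omega)\to(T_xM\oplus T^*_xM,\Omega_x)
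\end{equation}
is a symplectic isomorphism which turns $ds$ into the first projection. In particular,
$s$ and $t=s\circ I$ are surjective submersions $\mathcal G\to M$.

\subsection{The algebraic axioms}
Since $p$ is surjective, any product formed in $\Sigma$ can serve as an intermediate
point in a composition of relations. The definitions therefore give
\begin{equation}\label{Li}
L_3=\{(a,b,c):[a][b]=[c]\},\qquad L_1=\{a:[a]=1\},\qquad L_2=\{(a,b):[a]=[b]\}.
\end{equation}
Each axiom now becomes an identity in the groupoid $\Sigma$.
\begin{description}
\item[A.1] $[a][b][c]=1$ implies $[b][c][a]=1$.
\item[A.2] Reversal is an involution.
\item[A.3] $[b]^{-1}[a]^{-1}[c]=1$ if and only if $[a][b]=[c]$.
\item[A.4] Both sides equal $\{(a,b,c,d):[a][b][c]=[d]\}$.
\item[A.5] The products of two units are exactly the units.
\item[A.6] Units act trivially on both sides, so $L_3\circ(\Id\times L_1)=L_2$. The other
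identities hold because $L_2$ is equality of classes, while membership in $L_1$ or $L_3$,
and the class of $Ia$, depend only on classes.
\end{description}

\subsection{Smoothness and Lagrangianity of the \texorpdfstring{$L_i$}{Li}}

\begin{lemma}\label{transitions}
There is a countable set $\mathcal H$ of symplectomorphisms between open subsets of
$\mathcal G$ such that $[b]=[b']$ if and only if $b'=h(b)$ for some $h\in\mathcal H$.
\end{lemma}

\begin{proof}
Take two indices $\lambda,\mu$ and an insertion $\iota$. On the open set
$O=U_\lambda\cap\iota^{-1}(U_\mu)$, the map $\rho=q_\mu\circ\iota$ satisfies
$\rho^*\omega=\omega$. As $\omega$ has rank $2n=\dim B_\mu$, the map $\rho$ is a
submersion and $\ker d\rho=\ker\omega$. So every point of $O$ has a product neighborhood
$B\times D\subset O$ on which
\begin{equation}\label{h}
q_\mu\circ\iota=h\circ q_\lambda ,
\end{equation}
where $h$ is a symplectomorphism from $B\subset B_\lambda$ onto an open subset of
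$B_\mu$. By \eqref{q}, $h$ preserves classes.

For each $(\lambda,\mu,\iota)$, cover $O$ by countably many such neighborhoods. Let
$\mathcal H$ consist of the identity and all finite compositions of the resulting maps
$h$ and their inverses, each on its natural domain. This set is countable, and its
elements preserve classes.

Conversely, assign to $a\in U_\lambda$ the $\mathcal H$-orbit of $q_\lambda(a)$. By
\eqref{h} with $\iota=\Id$, this orbit does not depend on $\lambda$. It is locally
constant along the leaves, hence constant on them. By \eqref{h} it is unchanged by
insertions. So it depends only on $[a]$. For $b\in B_\lambda$ we have $q_\lambda(b)=b$,
and the assigned orbit is that of $b$. Thus points of $\mathcal G$ in the same class lie
in the same orbit.
\end{proof}

\begin{proposition}\label{lagrangian}
For every $k\ge1$, the set
\[
\Lambda_k=\{(b_1,\dots,b_k)\in\mathcal G^k:[b_1]\cdots[b_k]=1\}
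\]
is an immersed Lagrangian submanifold of $\mathcal G^k$.
\end{proposition}

\begin{proof}
Let $Z$ be the set of composable sequences $z=(e,b_1,\dots,b_{k-1})$ with $e\in R$ and
$b_i\in\mathcal G$. Since $s\colon\mathcal G\to M$ is a submersion, $Z$ is a manifold of
dimension $kn$. Let $c(z)=eb_1\cdots b_{k-1}\in W$. For $h\in\mathcal H$ and an index
$\lambda$, define
\[
\phi_{h,\lambda}(z)=\big(b_1,\dots,b_{k-1},\,Ihq_\lambda c(z)\big)
\]
on the open subset of $Z$ where this makes sense.

The last entry has class $[c(z)]^{-1}$, so the image lies in $\Lambda_k$. Conversely,
given a point of $\Lambda_k$, choose $e\in R$ over $s(b_1)$ and $\lambda$ with
$c(z)\in U_\lambda$. Then $[q_\lambda c(z)]=[Ib_k]$, and Lemma \ref{transitions} gives $h$
with $hq_\lambda c(z)=Ib_k$. So the images of the $\phi_{h,\lambda}$ cover $\Lambda_k$.

The first entry of $\phi_{h,\lambda}(z)$ has source $s(e)$, also when $k=1$. Thus $s(e)$
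and $b_1,\dots,b_{k-1}$ are smooth functions of $\phi_{h,\lambda}(z)$. Since $s|_R$ is a
local diffeomorphism, $\phi_{h,\lambda}$ is an immersion.

By \eqref{mult} and $\omega|_R=0$, the first $k-1$ entries together pull the symplectic
form back to $c^*\omega$. By \eqref{q}, the last entry pulls it back to $-c^*\omega$. So
$\phi_{h,\lambda}$ is isotropic, and it is Lagrangian because
$\dim Z=\frac12\dim\mathcal G^k$. The disjoint union of these countably many maps is the
required immersion.
\end{proof}

We have $L=\Lambda_3$ and $L_1=\Lambda_1$. The relations $L_2$, $L_3$ and
$L_3\circ(L_3\times\Id)$ are obtained from $\Lambda_2$, $\Lambda_3$ and $\Lambda_4$ by
applying $I$ to the last entry. All of them are therefore immersed Lagrangian
submanifolds, and $(\mathcal G,L,I)$ is a relational symplectic groupoid.

\subsection{Regularity and the Poisson structure on \texorpdfstring{$M$}{M}}
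\begin{description}
\item[A.7] The relation $L_2$ is reflexive, so $C=\mathcal G$.
\item[A.8] Two points of $L_1$ are $L_2$-related exactly when they have the same source.
On the manifold that parametrizes $L_1=\Lambda_1$ above, $s$ is a surjective local
diffeomorphism onto $M$. Hence $L_1/L_2=M$, with its given smooth structure.
\item[A.9] For $l\in L_1$, a point $g$ with $(l,c,g)\in L_3$ exists exactly when
$s(l)=s(c)$. So $S$ is the graph of $s\colon\mathcal G\to M$. This map is a surjective
submersion and is constant on classes, which gives all three conditions.
\end{description}
The version of regularity in \cite{CC1} also requires $L_2$ to have finite codimension
and the functions $s^*f$ to be Hamiltonian. Both are automatic here, since $C$ is finite
dimensional and symplectic.

Finally, we compute with the isomorphism \eqref{iso}. For $\beta\in T_x^*M$, the equation
\[
\Omega_x\big((v,\xi),(v',\xi')\big)=\beta(v')\qquad\text{for all }(v',\xi')
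\]
holds if and only if $\xi=-\beta$ and $v=\Pi^\sharp\beta$. Thus $s$ is forward Dirac for
$\Pi$. Since $s$ is surjective, this property determines $\Pi$. (In \cite{Con} the
existence and uniqueness of such a structure are deduced from connectedness of the
$s$-fibers. The direct computation needs no such hypothesis.) This proves part 1 of
Theorem \ref{main}.

\section{The integrable case}\label{integrable}
By \eqref{Li}, $C/L_2=\Sigma$. We begin with a criterion for this groupoid to be smooth.

\begin{proposition}\label{smooth}
If $p$ is locally injective, then $\Sigma$ is a source-connected symplectic groupoid
integrating $(M,\Pi)$, and $p$ is a local symplectomorphism.
\end{proposition}

\begin{proof}
Use the injective restrictions of $p$ to open sets as parametrizations of $\Sigma$. By
Lemma \ref{transitions}, each change of parameters has open domain and agrees locally
with elements of $\mathcal H$. So $\Sigma$ is a symplectic manifold, possibly
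non-Hausdorff, and $p$ is a local symplectomorphism. The maps $s,t\colon\Sigma\to M$ are
submersions and $s$ is Poisson, because this is so on $\mathcal G$.

The quotient map $W\to\Sigma$ equals $p\circ q_\lambda$ on $U_\lambda$. It is therefore a
surjective submersion that pulls the symplectic form back to $\omega$, and it induces a
surjective submersion on composable pairs. Hence the product, inversion and unit map are
smooth, and the form is multiplicative by \eqref{mult}.

In the source fiber over $x$, the diagonal is given by the closed conditions
$t(\gamma)=t(\gamma')$ and $\gamma{\gamma'}^{-1}=1_x$, so this fiber is Hausdorff. It is
connected, because scaling the times of $a$ to zero in the word $ea$, with $e\in R$,
joins $[a]$ to $1_x$.
\end{proof}

Now let $G\rightrightarrows M$ be a Lie groupoid with Lie algebroid $T^*M$. Then
$T_{1_x}G=T_xM\oplus T_x^*M$, with the first summand tangent to the units and the second
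tangent to the source fiber. Let $Y_f$ be the left invariant vector field with
$Y_f(1_x)=(0,d_xf)$. By the definition of the Lie algebroid $T^*M$, the field $Y_f$ is
$t$-related to $X_f$, and $[Y_f,Y_{f'}]=Y_{\{f,f'\}}$.

If $f$ has compact support, the integral curves of $Y_f$ through the units exist for a
uniform time. By left invariance so do all its integral curves, and hence $Y_f$ has a
complete flow $\psi^f_\tau$. For a word $a=(x;\tau_1,\dots,\tau_k)$, put
\[
\Psi_j=\psi^{f_j}_{\tau_j}\circ\dots\circ\psi^{f_1}_{\tau_1},\qquad E(a)=\Psi_k(1_x).
\]

\begin{proposition}\label{eval}
We have $dE=d\Psi_k\circ\theta_a$ at $a$. The map $E$ restricts to a local diffeomorphism
$\mathcal G\to G$, and it induces a groupoid morphism $\underline E\colon\Sigma\to G$
which is the identity on objects. If the source fibers of $G$ are connected, then
$\underline E$ is surjective. If they are also simply connected, then $\underline E$ is an
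isomorphism of Lie groupoids.
\end{proposition}

\begin{proof}
For a function $u$ on $M$, let $u_\tau=u\circ\varphi^f_{-\tau}$. Then
\[
\frac{d}{d\tau}(\psi^f_\tau)^*Y_{u_\tau}
=(\psi^f_\tau)^*\big([Y_f,Y_{u_\tau}]-Y_{\{f,u_\tau\}}\big)=0 .
\]
It follows that $(\psi^f_\tau)^*Y_u=Y_{u\circ\varphi^f_\tau}$, and so
$\Psi_i^*Y_{f_i}=Y_{f_i\circ\Phi_i}$. Consequently
$\partial E/\partial\tau_i=d\Psi_k(0,\alpha_i)$, which gives $dE=d\Psi_k\circ\theta_a$.

By this formula $E$ is constant on leaves, and by \eqref{iso} it is a local
diffeomorphism on $\mathcal G$. It commutes with $s$ and $t$, and is unchanged by
insertions. Left invariance gives $E(ab)=E(a)E(b)$. So $\underline E$ is a well defined
morphism. Since $E|_{\mathcal G}=\underline E\circ p$ is locally injective, so is $p$. By
Proposition \ref{smooth}, $\Sigma$ is a source-connected Lie groupoid, and $\underline E$
is a local diffeomorphism.

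Let $g\in G$, with $x=s(g)$ and $y=t(g)$. Choose an open neighborhood $N$ of $1_y$ in its
source fiber of $\Sigma$ that $\underline E$ maps diffeomorphically onto an open set $N'$
of the source fiber of $G$. Then
\[
\underline E^{-1}(gN')=\bigsqcup_{\underline E(\gamma)=g}\gamma N ,
\]
and each $\gamma N$ maps diffeomorphically onto $gN'$. So if the source fiber of $G$ over
$x$ is connected, it is covered by the connected source fiber of $\Sigma$ over $x$. The
last two assertions follow.
\end{proof}

\begin{lemma}\label{equivalence}
Let $G\rightrightarrows M$ be a symplectic groupoid. Let $F\colon\mathcal G\to G$ be a
local symplectomorphism of the form $\underline F\circ p$, where
$\underline F\colon\Sigma\to G$ is a surjective groupoid morphism which is the identity on
objects. Then the graph of $F$ is an equivalence.
\end{lemma}

\begin{proof}
The graph is Lagrangian and $F\circ I=I_G\circ F$. Transposing gives
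$I\circ F^\dagger=F^\dagger\circ I_G$. Since $p$ is surjective, both
$L_G\circ(F\times F)$ and $F\circ L$ equal $\{(a,b,g):F(a)F(b)g=1\}$.

The relation $F^\dagger\circ L_G$ equals $\{(g,g',c):gg'F(c)=1\}$, and it contains
$L\circ(F^\dagger\times F^\dagger)$. For the opposite inclusion, take such a triple.
Choose $a\in\mathcal G$ with $F(a)=g$, and then $b\in\mathcal G$ with
$[b]=[a]^{-1}[c]^{-1}$. Then $(a,b,c)\in L$ and $F(b)=g'$.
\end{proof}

The two textbook facts that we need are the following.
\begin{enumerate}
\item[(a)] An integrable Lie algebroid is the Lie algebroid of a Lie groupoid with
connected and simply connected source fibers \cite[Chapter 6]{MM}.
\item[(b)] Let $(G,\omega_G)$ be a symplectic groupoid integrating $(M,\Pi)$. Its units
form a Lagrangian submanifold, and its Lie algebroid is identified with $T^*M$ in such a
way that $\omega_G(Y_f,\cdot)=-t^*df$ \cite{CDW,CFM}.
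\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}, part 2]
Suppose that $T^*M$ is integrable, and take $G$ as in (a). By Proposition \ref{eval}, $p$
is locally injective and $\Sigma\cong G$. By Proposition \ref{smooth}, $C/L_2=\Sigma$ is
then a source-simply connected symplectic groupoid integrating $(M,\Pi)$. Lemma
\ref{equivalence} shows that $p$ is an equivalence. Note that it also satisfies
$p^\dagger\circ p=L_2$ and $p\circ p^\dagger=\Id$.

Next let $(G,\omega_G)$ be any source-connected symplectic groupoid integrating
$(M,\Pi)$. By (b), the fields $Y_f$ are Hamiltonian, so $\Psi_k$ preserves $\omega_G$. At
a unit $1_x$, the form $\omega_G$ vanishes on $T_xM$, and
\[
\omega_G\big((0,\xi),(v',\xi')\big)=-\xi(v'+\Pi^\sharp\xi')=-\xi(v')+\Pi(\xi,\xi').
\]
Hence $\omega_G=\Omega_x$ at $1_x$. Proposition \ref{eval} and Lemma \ref{key} now give
$E^*\omega_G=\theta_a^*\Omega_x=\omega$. So Lemma \ref{equivalence} applies to
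$E|_{\mathcal G}$.
\end{proof}

Propositions \ref{smooth} and \ref{eval}, together with (b), also show how
$(\mathcal G,L,I)$ detects integrability.

\begin{corollary}
The Lie algebroid $T^*M$ is integrable if and only if every point of $\mathcal G$ has a
neighborhood on which $L_2$ restricts to the diagonal.
\end{corollary}

Along the way we have recovered the theorem of Mackenzie and Xu \cite{MX} that the
source-simply connected integration of $T^*M$ is a symplectic groupoid.

\section{Examples and extensions}\label{examples}

\subsection{The zero Poisson case}
If $\Pi=0$, all the flows are trivial and $\alpha_j=d_xf_j$. For the groupoid $G=T^*M$
with fiberwise addition, $E(a)=\sum_j\tau_j\,d_xf_j$. The form
$\omega=-d\big(\sum_j\tau_j\,df_j\big)$ is, up to sign, the pullback of the canonical
symplectic form. Two full words are equivalent exactly when they define the same
covector.

\subsection{The symplectic case}
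Suppose that $\Pi$ comes from a symplectic form $\omega_M$, with
$\omega_M(X_f,\cdot)=df$. Lemma \ref{key} gives $\omega=s^*\omega_M-t^*\omega_M$. By
Proposition \ref{eval}, $\Sigma$ is the fundamental groupoid of $M$, and a word is sent to
the homotopy class of the broken trajectory that it describes.

\subsection{An infinite dimensional version}
\begin{remark}\label{infinite}
The summary of results in \cite{Con} describes the integrating object as infinite
dimensional. This can be arranged by taking a product with a trivial factor. Let
$V=\ell^2\oplus\ell^2$ with its standard symplectic form, let $K=\ell^2\oplus0$, and let
$\kappa(u,u')=(u,-u')$. Consider
\[
(\mathcal G\times V,\ L\times K^3,\ I\times\kappa).
\]
Every composite relation in A.3--A.6 is multiplied by a power of the Lagrangian subspace
$K$. So $C$ becomes $\mathcal G\times K$, with the $2$-form and the map $s$ pulled back
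from $\mathcal G$, while $L_1/L_2$ and $C/L_2$ do not change. Each equivalence $F$
constructed above is replaced by $F\times K$. The product is therefore a regular
relational symplectic groupoid satisfying conditions 1 and 2 of Theorem \ref{main}.
\end{remark}

\end{document}
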